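\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bu}{\mathbf U}
\newcommand{\bb}{\mathbf B}
\newcommand{\bz}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\begin{document}
\title{Branched Crystals in Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Kashiwara's crystals \cite{K} reduce the decomposition of a tensor product of integrable modules to a computation with colored graphs. The theory is assembled from rank one. Each color of a crystal describes the module over the corresponding copy of $\bu_q(\lie{sl}_2)$, and tensor products are formed one color at a time. For nonintegrable modules the usual crystals miss the nonsemisimple summands. Chari, Jakeli\'c and Moura \cite{CJM} repaired this for $\lie{sl}_2$. They attached a branched crystal to every module in the category $\cO$, gave a tensor product rule, and proved that $B(X\otimes Y)\cong B(X)\otimes B(Y)$. The connection with $\cO$ in higher rank was left open. The later paper \cite{J} is also set in rank one. The crystals of parabolic Verma modules in \cite{Kw} and \cite{JKU} have no branch points, so they do not record the nonsemisimple summands.

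In this paper we determine the symmetrizable Kac--Moody algebras $\lie g$ to which the theorem of \cite{CJM} extends. We ask only that the crystal of a module have the correct restriction to each color and that direct sums be preserved. We prove three results.

First, such crystals can be compatible with all tensor products only if $\lie g=\lie{sl}_2$. This holds for every way of multiplying crystals color by color, even one that changes from one pair of modules to the next. Second, suppose that we only tensor with integrable modules, on the left, as is natural for the finitely generated category $\cO$. Then suitable crystals and a tensor product rule exist if and only if $\lie g$ is $\lie{sl}_2$ or $\lie{sl}_2\oplus\lie{sl}_2$. Third, this one-sided theorem does hold in every rank for the parabolic category $\cO$ of $\lie{sl}_n$ attached to an end node. Here we construct the crystals explicitly from tableaux and use the rule of \cite{CJM}. For $n\ge3$ no rule works on both sides in this category. We do not decide which other parabolic categories admit a one-sided theory.

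The constructions use the function $\psi$ of \cite{CJM}, which extends one from the reference [Ze] of that paper, together with classical column insertion. The first obstruction comes from three distinct lines in a plane, which admit no common adapted basis. The invariants that detect them are analogues of Kinser's multiplicative rank functions for quivers \cite{Ki}.

Section 1 sets up colored branched crystals and proves a strict associativity property. Section 2 introduces the crystals of tableaux and computes their tensor products. In Section 3 we attach crystals to modules in the cases where this is possible. Section 4 gives the obstructions and ends with the main theorem, Theorem \ref{main}.

\section{Colored branched crystals}

\subl{rankone}
We recall the rank one theory, with the numbering of the arXiv version of \cite{CJM}. Let $r\ge0$ and $s\in\bz$. The crystals $B(V(r))=\{b_0,\dots,b_r\}$ and $B(M(s))=\{b_0,b_1,\dots\}$ are strings with $\tf b_j=b_{j+1}$ and $\te b_{j+1}=b_j$. The weight of $b_j$ is $r-2j$, respectively $s-2j$. Arrows that are not mentioned are $0$.

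Let $b$ be the last element of a copy of $B(V(r))$ and $c$ the first element of a copy of $B(M(-r-2))$. To add an \emph{$f$-link} is to set $\tf b=c$ and $\te c=b$. To add an \emph{$e$-link} is to set only $\te c=b$. An $f$-link produces $B(M(r))$, an $e$-link produces $B(M(r)^\sigma)$, and one of each, to different copies, produces $B(T(r))$. The branched crystals are the disjoint unions of the crystals just named \cite[Theorem 1.4]{CJM}.

Let $\varepsilon(b)$ be the number of elements preceding $b$ in its $\tf$-string, and put
$$\varphi(b)=\varepsilon(b)+\wt(b),\qquad \psi(b)=\max\{\varepsilon(b),-\wt(b)-1\}.$$
Adding a link does not change $\psi$, and $\psi(c)=\psi(b)+1$ for $b,c$ as above.

The indecomposable modules in the category $\cO$ of $\bu_q(\lie{sl}_2)$ are the finite-dimensional simple modules $V(r)$, the Verma modules $M(s)$, the dual Verma modules $M(r)^\sigma$ and the modules $T(r)$, which are nonsplit extensions of $M(-r-2)$ by $M(r)$. Every module $N$ is uniquely a direct sum of these \cite[3.3, 3.4]{CJM}, so it has a branched crystal $B(N)$. Block $r\ge0$ has simple objects $V(r)$ and $M(-r-2)$. Block $-1$ consists of sums of copies of $M(-1)$. We call a module or crystal \emph{tilting} if all its components have type $T(r)$, or $M(s)$ with $s<0$. Such an object is determined by its character. Tensoring with a finite-dimensional module preserves tilting modules \cite[3.5]{CJM}.

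\subl{colored}
Let $\lie g$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$, simple coroots $h_i$, fundamental weights $\omega_i$ and weight lattice $\Lambda$.

\begin{defn}
A \emph{colored crystal} is a set $B$ with a map $\wt:B\to\Lambda$ and operators $\te_i,\tf_i$ of weights $\alpha_i,-\alpha_i$, such that each pair $\te_i,\tf_i$ makes $B$ a branched crystal with weight function $\wt(\cdot)(h_i)$. We require that $\wt$ have finite fibers and image in finitely many cones $\lambda-\sum\bz_{\ge0}\alpha_i$.

A \emph{product} of $B$ and $B'$ is a colored crystal structure on $B\times B'$, with additive weights, that has the following property. For every $i$ and all $i$-components $C\cong B(N)$ of $B$ and $C'\cong B(N')$ of $B'$, the set $C\times C'$ is stable under $\te_i,\tf_i$ and is isomorphic to $B(N\otimes N')$.

A \emph{tensor rule} is a choice of one such structure on $B(N)\times B(N')$ for each color $i$ and each ordered pair of indecomposables $N,N'$. It defines a product $B\otimes B'$ for all $B,B'$.
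\end{defn}

Isomorphisms preserve weights and all operators, and $\oplus$ is disjoint union. Each isomorphism class of connected components occurs finitely often in a colored crystal, so direct summands can be cancelled.

The main theorem of \cite[2.2, 3.6]{CJM} says that Definition 2.1 of that paper is a tensor rule. We call it the \emph{$\psi$-rule}. When the first factor is finite it reads
\begin{equation}\label{rule}
\tf(v\otimes x)=\begin{cases}\tf v\otimes x,&\varphi(v)>\psi(x),\\ v\otimes\tf x,&\text{otherwise,}\end{cases}
\qquad
\te(v\otimes x)=\begin{cases}\te v\otimes x,&\varphi(v)\ge\psi(x),\\ v\otimes\te x,&\text{otherwise.}\end{cases}
\end{equation}
If both factors are finite this is Kashiwara's rule. In Sections 1--3, $\otimes$ denotes the $\psi$-rule.

\subl{assoc}
\begin{prop}
Let $F,F'$ be finite branched crystals and $X$ any branched crystal. Then
\begin{equation}\label{psi}
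\psi(v\otimes x)=\max\{\varepsilon(v),\psi(x)-\wt(v)\}\qquad(v\in F,\ x\in X),
\end{equation}
and the identity map is an isomorphism $(F'\otimes F)\otimes X\cong F'\otimes(F\otimes X)$.
\end{prop}

\begin{proof}
Suppose that \eqref{psi} holds for $F$. In both bracketings of $u\otimes v\otimes x$, the operator $\tf$ acts on $u$ exactly when $\varphi(u)>\varepsilon(v)$ and $\varphi(u)+\wt(v)>\psi(x)$. Otherwise it acts on $v$ if $\varphi(v)>\psi(x)$, and on $x$ if not. The same holds for $\te$ with weak inequalities. This proves associativity. It also shows that \eqref{psi} passes from $F$ and $F'$ to $F'\otimes F$. So it suffices to prove \eqref{psi} for $F=B(V(1))=\{+,-\}$.

Let $x_0,x_1,\dots$ be a maximal $\tf$-string in $X$. If $\psi(x_0)=0$, it gives rise to the $\tf$-strings
$$+\otimes x_0,\ -\otimes x_0,\ -\otimes x_1,\dots\qquad\text{and}\qquad +\otimes x_1,\ +\otimes x_2,\dots.$$
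Otherwise $\psi(x_j)=-\wt(x_j)-1>j$ for all $j$, and the strings are $(+\otimes x_j)_{j\ge0}$ and $(-\otimes x_j)_{j\ge0}$. In both cases $\psi(-\otimes x)=\psi(x)+1$ and $\psi(+\otimes x)=\max\{\psi(x)-1,0\}$.
\end{proof}

\begin{rem}
No tensor rule is strictly associative for all triples. Let $b_0$ be the first element of $B(M(-2))$. If the singlet in $B(V(1))^{\otimes2}$ is $+\otimes-$, then $b_0\otimes(+\otimes-)$ lies in a component $B(M(-2))$, whereas $(b_0\otimes+)\otimes-$ lies in $B(M(-1))\otimes B(V(1))\cong B(T(0))$. If the singlet is $-\otimes+$, use the mirror image.
\end{rem}

\subl{updown}
For $X$ in block $r\ge0$, let $X^\downarrow=\{+\otimes x:\psi(x)\ge1\}$, and let $X^\uparrow$ be its complement in $B(V(1))\otimes X$. The following is read off from \eqref{rule} and the strings displayed above.

\begin{lem}
We have $B(V(1))\otimes X=X^\uparrow\oplus X^\downarrow$. The operation $\uparrow$ replaces $V(r)$ and $M(-r-2)$ by $V(r+1)$ and $M(-r-3)$, and preserves links. For $r\ge1$ the operation $\downarrow$ replaces them by $V(r-1)$ and $M(-r-1)$, and preserves links. For $r=0$ it deletes $V(0)$ and all links, and replaces $M(-2)$ by $M(-1)$.
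\end{lem}

\section{Branched crystals of tableaux}

In this section $\lie g=\lie{sl}_n$ with $n\ge2$. Weights are $n$-tuples modulo $(1,\dots,1)$, and $\alpha_i=\epsilon_i-\epsilon_{i+1}$.

\subl{tab}
We use semistandard tableaux in the ordered alphabet $n\prec\dots\prec2\prec1$. Thus the letters $1$ lie at the ends of rows and at the bottoms of columns. Tableaux that differ by columns of height $n$ are identified, and we always choose representatives with many such columns.

The word $w(P)$ lists the rows of $P$ from bottom to top, each from left to right. In color $i$ one matches letters $i$ with later letters $i+1$ like parentheses. Then $\tf_i$ changes the leftmost unmatched $i$, and $\te_i$ the rightmost unmatched $i+1$. The tableaux of shape $\mu$ form Kashiwara's crystal $B(\mu)$. Column insertion $x\otimes P\mapsto(x\to P)$ is an isomorphism from $B(\epsilon_1)\otimes B(\mu)$ onto the sum of the $B(\mu+\epsilon_j)$ with $\mu+\epsilon_j$ dominant. The entries that it displaces move one column to the right and weakly upwards. See \cite{BS} and \cite{F} for these facts.

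We write $e^0,f^0$ for these usual operators of color $1$, and $\varphi^0$ for the number of unmatched letters $1$. If the first row of $P$ contains no $1$, let $\delta P$ be $P$ with a $2$ appended to that row.

\subl{C}
\begin{defn}
Let $\mu$ be dominant, $1\le k<n$ and $t\ge0$. Let $C_t(\mu,k)$ be the set of tableaux $P$ of shape $\mu+u\epsilon_1$, for some $u\ge0$, with no $1$ in the first $k$ rows. Put
$$m=u+t,\qquad \wt(P)=\operatorname{content}(P)-(m+1)\epsilon_1,\qquad W(P)=w(P)\,2^m.$$
The \emph{tail} of $W(P)$ consists of the letters $2$ from the first $k$ rows and the $m$ appended letters. Colors $i\ge2$ act as usual. The operator $\tf_1$ changes the leftmost unmatched $1$ of $W(P)$ if there is one, and acts as $\delta$ otherwise. The operator $\te_1$ changes the rightmost unmatched $2$ if this is outside the tail, and acts as $\delta^{-1}$ if it is in the tail. The result is $0$ if there is no unmatched $2$, or if $\delta^{-1}$ is called for and $P\notin\delta C_t(\mu,k)$. We write $C(\mu,k)=C_0(\mu,k)$.
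\end{defn}

The tail is a final segment of the subword in the letters $1,2$. So for $m\ge1$ the definition is equivalent to
\begin{equation}\label{inv}
\tf_1=\begin{cases}f^0,&\varphi^0>m,\\ \delta,&\varphi^0\le m,\end{cases}\qquad
\te_1=\begin{cases}e^0,&\varphi^0\ge m,\\ \delta^{-1},&\varphi^0<m.\end{cases}
\end{equation}
For $m=0$ the formula for $\tf_1$ is the same, and $\te_1$ is $e^0$, with any result having a $1$ in the first $k$ rows replaced by $0$.

\begin{lem}\hfill
\begin{enumerate}
\item $C_t(\mu,k)$ is a colored crystal and is tilting in color $1$. Moreover $\psi_1(P)$ is the number of unmatched letters $2$ in $W(P)$.
\item If $k\ge2$ and $\mu_k=\mu_{k+1}$, then $C_t(\mu,k)=C_t(\mu,k-1)$.
\item For $t\ge1$, deleting the last $1$ of $w(P)$ is an isomorphism
$$C_t(\mu,k)\cong\bigoplus_{i>k,\ \mu-\epsilon_i\ \text{dominant}}C_{t-1}(\mu-\epsilon_i,i-1).$$
\item $C(\mu,k)$ is connected. The characters of the distinct crystals $B(\mu)$ and $C(\mu,k)$ have distinct highest weights.
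\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix the entries other than $1$ and $2$. A box in row $k+1$ lying under a $2$ must contain $1$. Omit these letters $1$ from $W(P)$, together with the letters of the tail that they match. The remaining subword in $1,2$ is $\sigma2^h$. Here $\sigma$ runs over the words of all $\{1,2\}$-tableaux of a fixed skew shape, hence over a finite crystal $F$. Independently, $h=h_0+2j$ with $j\ge0$, and $\delta$ raises $j$ by one. The $h_1$-weight of $P$ is $\wt(\sigma)-h-1$. The element $b_j$ of $B(M(-h_0-1))$ has weight $-h-1$ and $\psi(b_j)=h$. So color $1$ acts as in $F\otimes B(M(-h_0-1))$. Now apply \ref{rankone} and \eqref{psi}.

(ii) Row $k$ cannot contain a $1$, and each of its letters $2$ lies above a $1$ and is matched.

(iii) The last $1$ is at the end of the highest row $i$ containing a $1$, and this box is a corner. The map is therefore a bijection onto the stated union. It lowers $m$ by one, preserves weights, and commutes with $\delta$ and with the colors different from $1$. In the letters $1,2$ it replaces a word $U\,1\,2^h$, with $h\ge1$, by $U\,2^{h-1}$, whose tail is $2^{h-1}$. This removes an adjacent matched pair. In each word, the rightmost unmatched $2$ is in the tail exactly when it is not in $U$. So the map commutes with $\te_1$ and $\tf_1$.

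(iv) Using the colors $i\ge2$, raise $P$ as far as possible. Then in every column the bottom entry other than $1$ is $2$, so all letters $1$ are matched. If $u\ge1$, then $\te_1$ acts as $\delta^{-1}$ and lowers $u$. We may therefore assume that $u=0$. Now lower $P$ as far as possible with the same colors. Then $2$ occurs only in row $n-1$. If a $1$ lies above row $n$, it is unmatched, and $\tf_1$ reduces the number of letters $1$. Repeating this, we reach the tableaux with $u=0$ and all letters $1$ in row $n$. These form a single component for the colors $i\ge2$.

The highest weight of $C(\mu,k)$ is $\lambda=(\mu_{k+1}-1,\mu_1,\dots,\mu_k,\mu_{k+2},\dots,\mu_n)$, which is not dominant. Sorting $\lambda+\epsilon_1$ recovers $\mu$, and it recovers $k$ up to the ambiguity in (ii).
\end{proof}

\subl{standard}
Let $P\in B(\mu)$ satisfy $\varphi^0(P)=0$. Then $P$ ends a $1$-component $B(V(r))$ and has no $1$ in its first row. The element $\delta P$ of $C(\mu+\epsilon_1,1)$ has weight $\wt(P)-\alpha_1$ and is killed by $\te_1$. So it begins a $1$-component $B(M(-r-2))$. An \emph{$f$-link} from $B(\mu)$ to $C(\mu+\epsilon_1,1)$ consists of the $f$-links of color $1$ between all these pairs $P,\delta P$. An \emph{$e$-link} is defined in the same way.

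\begin{defn}
A colored crystal is \emph{standard} if it is obtained from a disjoint union of crystals $B(\mu)$ and $C(\mu,k)$ by adding links. Each copy of $B(\mu)$ may carry at most one link of each kind, and each copy of $C(\mu+\epsilon_1,1)$ at most one link.
\end{defn}

\begin{lem}
A union of connected components of a standard crystal is standard. A standard crystal is determined up to isomorphism by its restriction to color $1$, taken with its $\Lambda$-valued weights.
\end{lem}

\begin{proof}
By Lemma \ref{C}(iv) the pieces are connected, and their multiplicities are determined by the character. The $1$-components of types $V(r)$, $M(r)$ and $M(r)^\sigma$, $r\ge0$, come exactly from the copies of the $B(\mu)$ with no link, only an $f$-link and only an $e$-link, respectively. Their highest weights determine the numbers of such copies, by triangularity in $\mu$. The remaining copies carry both links.
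\end{proof}

\subl{pieri}
The following theorem is the purpose of this section.

\begin{thm}
If $B$ is standard and $\nu$ is dominant, then $B(\nu)\otimes B$ is standard.
\end{thm}

\begin{proof}
Every $B(\nu)$ is a component of a tensor power of $B(\epsilon_1)$. By Proposition \ref{assoc} and Lemma \ref{standard} we may assume that $\nu=\epsilon_1$. We use two properties of column insertion.

(a) If $P$ has a $1$ in its first $k$ rows, then so does $x\to P$. The converse holds if the shape $\kappa$ of $P$ satisfies $\kappa_k>\kappa_{k+1}$. Indeed, an inserted or displaced $1$ stops in the next column that has no $1$. If $P$ has no $1$ in its first $k$ rows, this column has index at most $\kappa_{k+1}+1\le\kappa_k$, so the letter lands below row $k$.

(b) If neither $P$ nor $x\to P$ has a $1$ in its first row, then $x\to\delta P=\delta(x\to P)$. Indeed, the two insertions agree until they reach the new column of $\delta P$. A letter other than $1$ that arrives there pushes the new $2$ one step to the right.

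We first treat $B=C(\mu,k)$. By Lemma \ref{C}(i) and \eqref{rule}, color $1$ acts on $x\otimes P$ by applying Definition \ref{C} to the word $xW(P)$, with $\delta(x\otimes P)=x\otimes\delta P$. So \eqref{inv} and the sentence after it apply to $x\otimes P$. Insertion preserves $\varphi^0$ and commutes with $e^0$, $f^0$ and the colors $i\ge2$. By Lemma \ref{C}(ii) there are two cases.

\smallskip\noindent{\bf Case 1.} $\mu_k>\mu_{k+1}$. Sort the elements $x\otimes P$ by the row $j$ of the new box. By (a), those with a given $j$ correspond bijectively to the tableaux of shapes $\mu+u\epsilon_1+\epsilon_j$, $u\ge0$, with no $1$ in the first $k$ rows. This set is $C(\mu+\epsilon_j,k)$ if $\mu+\epsilon_j$ is dominant. It is $C_1(\mu+\epsilon_1+\epsilon_2,k)$ if $j=2$ and $\mu_1=\mu_2$, and otherwise it is empty. The bijection preserves $m$ and the weight, and it commutes with $\delta$ by (b). Hence it is an isomorphism. Lemma \ref{C}(iii) finishes this case.

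\smallskip\noindent{\bf Case 2.} $k=1$ and $\mu_1=\mu_2$. We obtain the same pieces, except that for $u=0$ and $j=1$ all tableaux of shape $\mu+\epsilon_1$ occur. The extra ones are the tableaux $R'$ obtained by appending a $1$ to the first row of some $R\in B(\mu)$. We must find the arrows that involve them.

The appended $1$ is unmatched. So the operators act on $R'$ as on $R$, except that $\tf_1R'=\delta R$ and $\te_1\delta R=R'$ when $\varphi^0(R)=0$. This gives a copy of $B(\mu)$ with an $f$-link to the piece $C(\mu+\epsilon_1,1)$ with $j=1$.

The only other arrows come from $\delta^{-1}$. If $x\to P=R'$, then $x\to\delta P$ is $\delta R$ with a $1$ appended to its second row. It lies in $C_1(\mu+\epsilon_1+\epsilon_2,1)$, has $m=1$, and has the same value of $\varphi^0$ as $R$. By \eqref{inv}, $\te_1$ sends it to $R'$ exactly when $\varphi^0(R)=0$. Lemma \ref{C}(iii) identifies it with $\delta R$ in a second copy of $C(\mu+\epsilon_1,1)$. These arrows therefore form an $e$-link, and the product is standard.

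\smallskip
It remains to add a link from $B(\mu)$ to $C(\mu+\epsilon_1,1)$. The latter falls under Case 1, so its product with $B(\epsilon_1)$ has no links of its own. Since $\psi_1$ is unchanged, the only new arrows join $x\otimes P$ and $x\otimes\delta P$, where $\varphi^0(P)=0$. By \eqref{rule} they occur exactly when $\varphi_1(x)\le\varepsilon_1(P)$, that is, when $Q=x\to P$ has $\varphi^0(Q)=0$. Conversely, $\varphi^0(Q)=0$ forces $\varphi^0(P)=0$. In that case $x\to\delta P=\delta Q$ by (b). So each $B(\mu+\epsilon_j)$ acquires a link of the same kind to $C(\mu+\epsilon_j+\epsilon_1,1)$.
\end{proof}

\section{Crystals for modules in the category $\cO$}

\subl{assign}
Let $\bu=\bu_q(\lie g)$ over $\mathbf C(q)$, and let $\bu_i$ be its rank one subalgebras. As in \cite{CJM}, $\cO$ consists of the type $1$ weight modules whose weight spaces are finite-dimensional and whose weights lie in finitely many cones. It is closed under tensor products. We write $\Delta(\lambda)$ and $L(\lambda)$ for the Verma and simple modules.

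\begin{defn}
An \emph{assignment} on a subcategory of $\cO$ attaches to each isomorphism class $X$ a colored crystal $\bb(X)$, subject to two conditions.
\begin{enumerate}
\item[(A1)] For each $i$ and each coset $\kappa\in\Lambda/\bz\alpha_i$, the elements of $\bb(X)$ with weight in $\kappa$ form, in color $i$, the branched crystal of the $\bu_i$-module $\bigoplus_{\mu\in\kappa}X_\mu$.
\item[(A2)] $\bb(X\oplus Y)\cong\bb(X)\oplus\bb(Y)$.
\end{enumerate}
It is \emph{multiplicative at $(X,Y)$} if $\bb(X\otimes Y)$ is isomorphic to some product of $\bb(X)$ and $\bb(Y)$. A \emph{left theory} is an assignment together with a tensor rule such that $\bb(F\otimes X)\cong\bb(F)\otimes\bb(X)$ for all integrable $F$ and all $X$ in the subcategory.
\end{defn}

If two crystals satisfy (A1) for $X$ and $Y$, then any product of them satisfies (A1) for $X\otimes Y$.

\subl{a1a1}
\begin{prop}
For $\lie g=\lie{sl}_2\oplus\lie{sl}_2$ there is a left theory on $\cO$ with the $\psi$-rule.
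\end{prop}

\begin{proof}
It suffices to define $\bb$ on each block $\cO_{r,s}$, $r,s\ge-1$. Modules in a block have finite length. If $r=-1$ or $s=-1$, every module is an outer product $N\boxtimes N'$ with one factor $M(-1)$, and we take $B(N)\times B(N')$.

Let $F_1=V(1)\boxtimes V(0)$ and $F_2=V(0)\boxtimes V(1)$. For $X\in\cO_{r,s}$ with $r\ge0$, write $F_1\otimes X=X^\uparrow\oplus X^\downarrow$, with summands in the blocks $(r\pm1,s)$. The resulting functors between $\cO_{r,s}$ and $\cO_{r+1,s}$ are exact and biadjoint, and they take simple modules to simple modules. So they are inverse equivalences. They commute with their analogues for $F_2$. Hence, for $r,s\ge0$, each $X\in\cO_{r,s}$ is the translate of a module $X^0\in\cO_{0,0}$, which is unique up to isomorphism.

A \emph{diagram} $D$ for $X^0$ consists of four sets $D_{ab}$, $a,b\in\{0,-2\}$, of sizes $\dim X^0_{(a,b)}$, with links chosen as follows. For each $b$, links of color $1$ between $D_{0,b}$ and $D_{-2,b}$ reproduce the crystal of the $\bu_1$-module $X^0_{(*,b)}$. For each $a$, links of color $2$ do the same for $X^0_{(a,*)}$. Choose a diagram for each indecomposable $X^0$, taking the product diagram when $X^0$ is an outer product. Extend the choice by the Krull--Schmidt theorem.

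Put $B_0(r)=B(V(r))$ and $B_{-2}(r)=B(M(-r-2))$. Define
$$\bb(X)=\bb_{r,s}(D)=\bigsqcup_{a,b}D_{ab}\times B_a(r)\times B_b(s),$$
where each link of $D$ in one color is inserted for every value of the other coordinate. Condition (A2) holds by construction. Condition (A1) holds for $r=s=0$, because $f_2$ identifies the $\bu_1$-modules $X^0_{(*,b)}$ for all even $b\le-2$, and likewise with the colors exchanged.

Color $2$ preserves $\psi_1$. So Lemma \ref{updown} gives
$$\bb(F_1)\otimes\bb_{r,s}(D)\cong\bb_{r+1,s}(D)\oplus\bb_{r-1,s}(D)\qquad(r\ge1).$$
For $r=0$ the second summand is replaced by the product of $B(M(-1))$ with the color $2$ crystal of the part $a=-2$. Together with the same formulas for $F_2$, this gives (A1) for all $r,s$ by induction.

For $r=0$ we also have $X^\downarrow\cong M(-1)\boxtimes X_{(-2,*)}$. Indeed, as $\bu_2$-modules, $(F_1\otimes X)_{(-1,*)}\cong X_{(-2,*)}\oplus X_{(0,*)}$ and $X^\uparrow_{(-1,*)}\cong X^\uparrow_{(1,*)}\cong X_{(0,*)}$. Thus $\bb(F_1\otimes X)\cong\bb(F_1)\otimes\bb(X)$ when $r,s\ge0$. In the remaining blocks this follows from the rank one theorem, since outer products were given product crystals. The same holds for $F_2$.

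Finally, consider the class of finite-dimensional $F$ for which the required isomorphism holds for all $X$. It is closed under tensor products by Proposition \ref{assoc}. If it contains $F\oplus F'$ and $F'$, then it contains $F$, by cancellation. The Clebsch--Gordan formula now shows that it contains every $F$.
\end{proof}

\subl{chars}
For the rest of this section let $\lie g=\lie{sl}_n$. Let $\cO^{\lie p}$ consist of the modules in $\cO$ that are locally finite for $\bu_2,\dots,\bu_{n-1}$, and let $\lie l$ be the corresponding Levi subalgebra. The highest weights of the simple objects are the $\lie l$-dominant weights. Each of these can be written uniquely as
$$\lambda(\mu,k)=(\mu_{k+1}-k,\ \mu_1,\dots,\mu_k,\ \mu_{k+2},\dots,\mu_n),\qquad \mu\text{ dominant},\quad 0\le k<n.$$
The structure of these simple modules is classical, and we include the short argument.

\begin{lem}
For $k\ge1$, the character of $L(\lambda(\mu,k))$ is a sum of characters of crystals $C(\mu',k')$. For $k=1$ it is the character of $C(\mu,1)$.
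\end{lem}

\begin{proof}
Let $Z(\mu,k)$ be the set of $\zeta\in\bz^{n-1}$ satisfying
$$\zeta_1\ge\mu_1\ge\zeta_2\ge\dots\ge\zeta_k\ge\mu_k,\qquad \mu_{k+1}\ge\zeta_{k+1}\ge\mu_{k+2}\ge\dots\ge\zeta_{n-1}\ge\mu_n.$$
We label $\lie l$-types by the last $n-1$ coordinates of their highest weights, the sum of all coordinates being $|\mu|-k$. By Pieri's rule, the parabolic Verma module with highest weight $\lambda(\mu,k)$ is multiplicity free over $\lie l$. Its types are those in $Z(\mu,k)$, together with those in $Z(\mu+\epsilon_{k+1},k+1)$ if $k<n-1$ and $\mu+\epsilon_{k+1}$ is dominant. We claim that the types of $L(\lambda(\mu,k))$ are those in $Z(\mu,k)$.

We use the linkage principle \cite[Chapter 6]{Ja}. If $k\ge1$ and $\mu_k=\mu_{k+1}$, the block has one $\lie l$-dominant weight, so the parabolic Verma module is simple. Otherwise the block is regular, with weights
$$\lambda^k=\lambda(\nu+\epsilon_1+\dots+\epsilon_k,k),\qquad 0\le k<n,$$
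for a dominant $\nu$. The parabolic Verma module $N_k$ of weight $\lambda^k$ contains the type of $\lambda^l$ only for $l=k,k+1$. Hence $[N_k]=[L(\lambda^k)]+c_k[L(\lambda^{k+1})]$ with $c_k\le1$, and $N_{n-1}$ is simple. We have $c_0=1$, since $L(\nu)$ is finite-dimensional. If $c_{k-1}=1$ and $k<n-1$, then $L(\lambda^k)$ lacks the type of $\lambda^{k+1}$, because $N_{k-1}$ does. So $c_k=1$. The claim follows by descending induction on $k$.

Now fix $\zeta_2,\dots,\zeta_k$. The corresponding types have the total character of $C_t(\mu',k)$, where
$$\mu'=(\mu_1,\zeta_2,\dots,\zeta_k,\mu_{k+1},\dots,\mu_n),\qquad t=k-1+\sum_{j=2}^k(\zeta_j-\mu_j).$$
Apply Lemma \ref{C}(iii) repeatedly.
\end{proof}

\subl{parab}
\begin{prop}
For each $X\in\cO^{\lie p}$ there is a standard crystal $\bb(X)$ satisfying {\rm(A1)}, unique up to isomorphism. With the $\psi$-rule this is a left theory on $\cO^{\lie p}$. If $X$ is finite-dimensional, $\bb(X)$ is Kashiwara's crystal.
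\end{prop}

\begin{proof}
Uniqueness is Lemma \ref{standard}. For existence we may assume that $X$ lies in one block. By Lemma \ref{chars} there is a standard crystal without links that has the character of $X$. This gives (A1) for $i\ge2$. We add links to obtain it for $i=1$.

Let $X'$ be the largest locally finite $\bu_1$-submodule of $X$, and $X''$ the largest locally finite $\bu_1$-quotient. The Serre relations show that $X'$ is a $\bu$-module, and by duality so is $X''$. Both are then integrable. The $\bu_1$-summands of $X$ of types $V(r)$, $M(r)$ and $M(r)^\sigma$, $r\ge0$, correspond respectively to the $\bu_1$-summands of the image, cokernel and kernel of the map $X'\to X''$. If the block is singular, then $X'=X''=0$. In that case $X$ is tilting over $\bu_1$, and no links are needed.

Suppose that the block is regular, with dominant weight $\nu$, and put $r=\nu(h_1)$. The image, cokernel and kernel are sums of copies of $L(\nu)$, say $a$, $b$ and $c$ copies. The $\bu_1$-module $\bigoplus_jX_{\nu-j\alpha_1}$ then has $a$, $b$, $c$ summands $V(r)$, $M(r)$, $M(r)^\sigma$, and some number $d$ of summands $T(r)$. Its weight spaces of weights $\nu$ and $\lambda^1=\nu-(r+1)\alpha_1$ give
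$$[X:L(\nu)]=a+b+c+d,\qquad [X:L(\lambda^1)]\ge b+c+2d.$$
So there are enough copies of $C(\nu+\epsilon_1,1)$ to give $b$ copies of $B(\nu)$ an $f$-link, $c$ copies an $e$-link, and $d$ copies both. The nontilting $1$-components of the resulting crystal agree with those of $X$. The tilting ones then agree by characters.

Uniqueness gives (A2). For finite-dimensional $F$, the crystal $\bb(F)\otimes\bb(X)$ is standard by Theorem \ref{pieri} and satisfies (A1) for $F\otimes X$. So it is isomorphic to $\bb(F\otimes X)$.
\end{proof}

\section{Obstructions and the main theorem}

In this section products and tensor rules are arbitrary.

\subl{lines}
\begin{prop}
If $\lie g$ has rank at least $2$, no assignment on $\cO$ is multiplicative at all pairs.
\end{prop}

\begin{proof}
Suppose that $\bb$ is such an assignment. We consider modules with all weights at most $0$. An element of weight $0$ then has an $i$-component of type $V(0)$, $M(0)$, $M(0)^\sigma$ or $T(0)$. Call it \emph{$i$-finite} if the type is $V(0)$ or $M(0)^\sigma$, and \emph{$i$-unbranched} if the type is $V(0)$ or $M(0)$. For the highest weight vector $v$ of the corresponding rank one module, these properties mean $fv=0$ and $v\notin\operatorname{im}e$, respectively. Each holds for $v\otimes v'$ exactly when it holds for both factors. Hence, in any product of crystals, a pair of elements of weight $0$ has either property exactly when both elements do.

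Let $v_0$ generate $\Delta(0)$, and put
$$A=\Delta(0)/\bu f_1v_0,\qquad A'=\Delta(0)/\bu f_2v_0,$$
with generators $y$ and $y'$. Let $E$ be induced from the two-dimensional $\bu^{\ge0}$-module spanned by a vector $z$ of weight $-\alpha_1$ and by $x=e_1z$. It is an extension of $\Delta(-\alpha_1)$ by $\bu x\cong\Delta(0)$. Define
$$X=(E\oplus A\oplus A')/\bu(x-y-y').$$
Then there is an exact sequence
\begin{equation}\label{seq}
0\to A\oplus A'\to X\to\Delta(-\alpha_1)\to0.
\end{equation}
In the plane $X_0$, the kernel of $f_1$, the kernel of $f_2$ and the image of $e_1$ are the three lines spanned by $y$, $y'$ and $y+y'$. So the two elements of weight $0$ in $\bb(X)$ have $1$-types $V(0)$ and $T(0)$. Let $b$ be the one of type $V(0)$.

We first show that $b$ is $2$-finite. There is a homomorphism $\pi$ from $X$ to the trivial module that kills $E$ and sends $y'\mapsto1$, $y\mapsto-1$. The map $\pi\otimes1:X\otimes A'\to A'$ has the section $y'\mapsto y'\otimes y'$. So $A'$ is a direct summand of $X\otimes A'$. By (A2), $\bb(X\otimes A')$ has an element of weight $0$ that is $1$-unbranched and $2$-finite. Hence so does $\bb(X)$, and that element must be $b$.

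Now let $Y$ be the dual Verma module with highest weight $0$. The highest element of $\bb(Y)$ is $1$-finite and $2$-finite, and so is $b$. Thus $\bb(X\otimes Y)$ has an element of weight $0$ with both properties.

On the other hand, \eqref{seq} splits after tensoring with $Y$. To see this, note that $Y$ is injective among weight $\bu^{\ge0}$-modules. Filtering $A\oplus A'$ from its highest weights downwards shows that $(A\oplus A')\otimes Y$ is, over $\bu^{\ge0}$, a direct sum of weight shifts of $Y$. Only finitely many of these meet each weight, so the sum is injective. The tensored sequence therefore splits over $\bu^{\ge0}$. By the tensor identity, $\Delta(-\alpha_1)\otimes Y$ is induced from $\bu^{\ge0}$, so the sequence splits over $\bu$. We obtain
$$X\otimes Y\cong(A\otimes Y)\oplus(A'\otimes Y)\oplus(\Delta(-\alpha_1)\otimes Y).$$
The highest element of $\bb(A\otimes Y)$ is not $2$-finite. That of $\bb(A'\otimes Y)$ is not $1$-finite. The third summand does not have the weight $0$. This contradicts (A2).
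\end{proof}

\subl{edge}
The next obstruction uses only simple modules. Let $i,j$ be joined in the Dynkin diagram, and put
$$a=-\alpha_i(h_j),\qquad a'=-\alpha_j(h_i),\qquad d_i=(\alpha_i,\alpha_i)/2.$$
Thus $d_ia'=d_ja=-(\alpha_i,\alpha_j)$.

Fix a tensor rule. Let $v,b$ be the highest elements of $B(N)$ and $B(N')$. We say that color $i$ acts \emph{left} at $(N,N')$ if $\tf_i(v\otimes b)=\tf_iv\otimes b$, and \emph{right} if $\tf_i(v\otimes b)=v\otimes\tf_ib$. For the pairs below exactly one of these holds, since $v\otimes b$ has nonzero weight.

\begin{lem}
Let $(\ell,N)$ be $(a,V(a))$ or $(-2a,M(-2a))$. Put $F=L(a'\omega_i)$ and $L=L(\lambda)$, where $\lambda=-2a'\omega_i+\ell\omega_j$. Suppose that an assignment satisfies $\bb(F\otimes L)\cong\bb(F)\otimes\bb(L)$. Then color $i$ acts left at $(V(a'),M(-2a'))$ if and only if color $j$ acts right at $(V(a),N)$. If $\ell=a$, neither is the case.
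\end{lem}

\begin{proof}
Put $\nu=\lambda+a'\omega_i$. The quantum Casimir operator \cite[6.1]{L} commutes with $\bu$. Its eigenvalue on $L(\eta)$ determines, and is determined by, $c(\eta)=(\eta+2\rho,\eta)$. Let $S$ be the generalized eigenspace in $F\otimes L$ that contains the highest weight vector. For $\beta=\alpha_i$, $\alpha_j$, $\alpha_i+\alpha_j$, the difference $c(\nu)-c(\nu-\beta)$ equals $-2d_ia'$, $2d_j\ell$, $2d_j\ell$, respectively. None of these is zero. So $L(\nu)$ is the only composition factor of $S$ that contributes to these weights, and
$$\dim S_{\nu-\alpha_i}\le1,\qquad \dim S_{\nu-\alpha_i-\alpha_j}\le2.$$
By (A2) we may regard $\bb(S)$ as a union of connected components of $\bb(F)\otimes\bb(L)$. It contains $v\otimes b$, where $v$ and $b$ are the highest elements. Consider
$$p=\tf_iv\otimes b,\qquad p'=v\otimes\tf_ib,\qquad w=\tf_iv\otimes\tf_jb,\qquad w'=v\otimes\tf_i\tf_jb.$$
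Exactly one of $p,p'$ lies in $\bb(S)$, namely $\tf_i(v\otimes b)$.

The element $\tf_j(v\otimes b)=v\otimes\tf_jb$ lies in $\bb(S)$. The $i$-components of its two factors have types $V(a')$ and $M(-a')$. In $V(a')\otimes M(-a')$ the highest weight vector has weight $0$, is not killed by $f$, and lies in the image of $e$. So it belongs to a summand $T(0)$, and this summand contains the whole two-dimensional space of weight $-2$. Therefore $w$ and $w'$ lie in $\bb(S)$. They are its only elements of weight $\nu-\alpha_i-\alpha_j$.

The $j$-components of the factors of $p$ have types $V(a)$ and $N$, and $\tf_jp$ is either $w$ or $\tf_j\tf_iv\otimes b$. Hence $p\in\bb(S)$ if and only if $\tf_jp=w$. This is the first assertion.

Now let $\ell=a$, and let $v_\lambda$ generate $L$. Put $\gamma=q^{d_ja}+q^{-d_ja}$. The quantum integers satisfy $[2a']_i=\gamma[a']_i$ and $[2a]_j=\gamma[a]_j$. Also
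\begin{align*}
e_if_jf_iv_\lambda&=-[2a']_i\,f_jv_\lambda,& e_if_if_jv_\lambda&=-[a']_i\,f_jv_\lambda,\\
e_jf_jf_iv_\lambda&=[2a]_j\,f_iv_\lambda,& e_jf_if_jv_\lambda&=[a]_j\,f_iv_\lambda.
\end{align*}
So $f_jf_iv_\lambda=\gamma f_if_jv_\lambda$ in the simple module $L$, and $\dim L_{\lambda-\alpha_i-\alpha_j}=1$. The element $\tf_jp'$ is nonzero and has first factor $v$. It therefore equals $w'$. Thus $p'\in\bb(S)$ and $p\notin\bb(S)$.
\end{proof}

\begin{prop}\hfill
\begin{enumerate}
\item If the Dynkin diagram of $\lie g$ has an edge, there is no left theory on $\cO$.
\item For $\ell=a$, no assignment and tensor rule satisfy both $\bb(F\otimes L)\cong\bb(F)\otimes\bb(L)$ and $\bb(L\otimes F)\cong\bb(L)\otimes\bb(F)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By the lemma with $\ell=a$, color $i$ acts right at $(V(a'),M(-2a'))$. Exchanging $i$ and $j$, we see that color $j$ acts right at $(V(a),M(-2a))$. These two statements contradict the lemma with $\ell=-2a$.

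(ii) The first isomorphism forces color $j$ to act left at $(V(a),V(a))$. The proof of the lemma applies equally to $L\otimes F$, with left and right exchanged. So the second isomorphism forces color $j$ to act right at the same pair.
\end{proof}

\subl{cube}
\begin{prop}
Let $\lie g=\lie{sl}_2^{\oplus n}$ with $n\ge3$. No assignment on $\cO$ is multiplicative at all pairs $(F,X)$ with $F$ finite-dimensional.
\end{prop}

\begin{proof}
We let all but the first three summands act trivially. Put $Z=M(-2)^{\boxtimes3}$, and let $N_i\supset Z$ be obtained by replacing the $i$th factor by $M(0)$. Let $X$ be the quotient of $N_1\oplus N_2\oplus N_3$ by the diagonal copy of $Z$.

For each $i$, the $\bu_i$-module through the weight $(-2,-2,-2)$ is $M(0)\oplus M(-2)$. So $\bb(X)$ has two elements of this weight, and for each of the three colors one of them is in the image of $\tf_i$. By symmetry we may assume that $\tf_1c_1=\tf_2c_2\ne0$, where $c_1$ and $c_2$ have weights $(0,-2,-2)$ and $(-2,0,-2)$.

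Let $F=V(0)\boxtimes V(0)\boxtimes V(1)$, and let $v$ be the highest element of $\bb(F)$. It is trivial in colors $1$ and $2$. Hence $v\otimes c_1$ and $v\otimes c_2$ lie in the same connected component of any product.

Let $\Theta$ denote tensoring with $F$, followed by projection to block $-1$ of the third factor. This functor is exact and kills $N_3/Z$. So $\Theta X\cong\Theta N_1\oplus\Theta N_2$, and this is a direct summand of $F\otimes X$. The weights $(0,-2,-1)$ and $(-2,0,-1)$ each have multiplicity one in $F\otimes X$. The first occurs in $\Theta N_1$ and the second in $\Theta N_2$. By (A2), the elements $v\otimes c_1$ and $v\otimes c_2$ would lie in different components.
\end{proof}

\subl{main}
We can now state the main theorem.

\begin{thm}
Let $\lie g$ be a symmetrizable Kac--Moody algebra.
\begin{enumerate}
\item There is an assignment on $\cO$ that is multiplicative at all pairs if and only if $\lie g=\lie{sl}_2$.
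\item There is a left theory on $\cO$ if and only if $\lie g$ is $\lie{sl}_2$ or $\lie{sl}_2\oplus\lie{sl}_2$. In both cases one may use the $\psi$-rule.
\item For $\lie g=\lie{sl}_n$, $n\ge2$, there is a left theory on $\cO^{\lie p}$ that uses the $\psi$-rule and extends Kashiwara's crystals. For $n\ge3$, no left theory on $\cO^{\lie p}$ also satisfies $\bb(X\otimes F)\cong\bb(X)\otimes\bb(F)$ for all $X$ and all finite-dimensional $F$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $\lie g=\lie{sl}_2$ is \cite[Theorem 3.6]{CJM}. Part (i) then follows from Proposition \ref{lines}. For (ii), Proposition \ref{edge}(i) excludes every diagram with an edge, Proposition \ref{cube} excludes the remaining diagrams with at least three nodes, and Proposition \ref{a1a1} treats $\lie{sl}_2\oplus\lie{sl}_2$. Part (iii) follows from Proposition \ref{parab} and from Proposition \ref{edge}(ii) with $i=1$ and $j=2$, since $L(-2\omega_1+\omega_2)$ lies in $\cO^{\lie p}$.
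\end{proof}

For semisimple $\lie g$, the modules used in \ref{edge} and \ref{cube} are finitely generated. So (ii) also holds for the finitely generated category $\cO$.

\end{document}
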